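# QCD in terms of gauge-invariant spin multiplets: exact fundamental domain and Jacobian for three colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetric gauge turns gluons into colorless fields of spin 0, 1, 2 and 3, and quarks into Rarita-Schwinger fields. For three colors no explicit range of these variables is known, even for spatially constant fields. I show that this gauge has copies inside its first Gribov horizon, and that the difficulty disappears when the gauge-fixing functional is made stationary over $SL(3,\mathbb C)$ instead of $SU(3)$. The resulting polar decomposition has the same spin content. Outside an explicit set of measure zero, every constant field has exactly three representatives, and one polynomial inequality selects a unique one. The Jacobian is the polynomial $(\det h)^6(27-18I_4-I_6-I_4^2)^2$, where $h$ is a $3\times3$ matrix built from the physical fields and $I_4,I_6$ are the Aronhold invariants of the spin-1 and spin-3 fields. The inverse Faddeev-Popov operator and the physical Hamiltonian, including quarks, are obtained in closed form. For spatially varying fields they generate all orders of the formal strong-coupling expansion in $\lambda=g^{-2/3}$.

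## 1. Introduction

The starting point is the QCD action
$$
\mathcal S=\int d^4x\left[-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}+\overline\psi\,(i\gamma^\mu D_\mu-m)\,\psi\right].
$$
I write $A_i=A_{ai}\tau_a$, with the Gell-Mann matrices ordered according to the minimal embedding of Kihlberg and Marnelius [1],
$$
(\tau_1,\dots,\tau_8)=(\lambda_7,-\lambda_5,\lambda_2,\lambda_6,\lambda_4,\lambda_1,\lambda_3,\lambda_8),\qquad (\tau_i)_{jk}=-i\epsilon_{ijk}.
$$
The indices $i,j,k,l,n$ run from 1 to 3, and repeated indices are summed. The Weyl gauge $A_0=0$ leaves the time-independent transformations
$$
A_i\to UA_iU^\dagger+\frac{2i}{g}\,U\partial_iU^\dagger,\qquad \psi\to U\psi .
$$

The leading order of the strong-coupling expansion [2] is the quantum mechanics of spatially constant fields. In unit volume its Hamiltonian is
$$
H=-\frac12\frac{\partial^2}{\partial A_{ai}\partial A_{ai}}+V(A),\qquad
V=-\frac{g^2}{16}\sum_{j<k}\operatorname{tr}[A_j,A_k]^2-\frac g2\,\psi^\dagger\alpha_iA_i\psi+m\overline\psi\psi . \tag{1}
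$$
States $\Phi(A)$ take values in the quark Fock space and are normalised with the flat measure $d^{24}A$. The Gauss laws read
$$
\Phi(UAU^\dagger)=\mathcal R(U)\Phi(A),\qquad \mathcal R(e^{i\theta})=e^{i\rho(\theta)},\qquad \rho(\theta)=\psi^\dagger\theta\psi . \tag{2}
$$

The pure-gluon spectrum of (1)-(2) was computed variationally in [3]. The unconstrained approach instead solves (2) by a change of variables [4]. The $SU(3)$ symmetric gauge [5,6] does so with 16 fields of definite spin. Pavel [7] left open the problem of writing the corresponding unconstrained integral over a fundamental domain, and later found Gribov copies numerically [8]. He then introduced the flux-tube gauge [9], which has a simple Jacobian and domain, but whose reduced fields are not tensors under rotations. The tensors $A_{ai}A_{aj}$ and $d_{abc}A_{ai}A_{bj}A_{ck}$ used in [7], and for the electric field in [10], are covariant but do not separate gauge orbits. They are unchanged by $A_i\to A_i^T$, which reverses $\operatorname{tr}A_1[A_2,A_3]$.

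To my knowledge, no earlier formulation has the spin content of [7] together with an explicit fundamental domain. Such a formulation is constructed here. Section 2 exhibits an obstacle in the symmetric gauge. Section 3 removes it by modifying the gauge and contains the main results, which are exact. Section 4 extends them to varying fields as formal series in $\lambda$, the sense in which the expansion is also understood in [2,7].

## 2. Gribov copies of the symmetric gauge for SU(3)

The symmetric gauge $[A_i,\tau_i]=0$ states that
$$
F(N)=\operatorname{tr}\left(\tau_iNA_iN^\dagger\right) \tag{3}
$$
is stationary on $SU(3)$ at $N=1$. It can always be reached, because $F$ has a maximum. In this gauge $F(e^{i\theta})=F(1)-\gamma(\theta)+O(\theta^3)$, with the Faddeev-Popov (FP) form
$$
\gamma(\theta)=\tfrac12\operatorname{tr}\left(\theta^2\{A_i,\tau_i\}\right)-\operatorname{tr}(\theta A_i\theta\tau_i).
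$$
In one spatial dimension the horizons $\det\gamma=0$ separate all copies [7]. In three dimensions this fails:

*An open set of gauge orbits meets at least twice the convex region in which both $\gamma$ and the upper $3\times3$ block $S$ of $(A_{ai})$ are positive definite.*

To see this, take $A_k=k\,\tau_k+w\,\tau_{k+3}$ for $k=1,2,3$ (no sum). Then $S=\operatorname{diag}(1,2,3)$, and $A_i\tau_i=\operatorname{diag}(5,4,3)$ is Hermitian, so the gauge condition holds. Up to Hermitian conjugation the only nonzero entries are
$$
(A_1)_{23}=w-i,\qquad (A_2)_{31}=w-2i,\qquad (A_3)_{12}=w-3i .
$$
For $w=\pm\sqrt{11}$ they have the same moduli and the same product $-60i$. The two fields are therefore conjugate under a diagonal element of $SU(3)$.

The form $\gamma$ is invariant under conjugation of $\theta$ by diagonal sign matrices, so it splits into four blocks. On diagonal $\theta$ it equals $(\theta_{22}-\theta_{33})^2+2(\theta_{33}-\theta_{11})^2+3(\theta_{11}-\theta_{22})^2$. On $\theta_{23},\theta_{31},\theta_{12}$ its eigenvalues are $6+k\pm2\sqrt{k^2+w^2}$, that is
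$$
7\pm\sqrt{48},\qquad 8\pm\sqrt{60},\qquad 9\pm\sqrt{80}.
$$
Thus $\gamma>0$ at both copies, and by the inverse function theorem both persist on all nearby orbits. The analogous phenomenon in the Coulomb gauge is well known [11].

## 3. Unconstrained Hamiltonian formulation in the complexified symmetric gauge

### 3.1 Transformation to adapted coordinates

Now require (3) to be stationary on $SL(3,\mathbb C)$. This means that $A_i\tau_i$ is a multiple of the unit matrix.

For Hermitian matrices $C_i$, the equation $C_i\tau_i=0$ says that $C_{ijk}=(C_i)_{jk}$ is symmetric in $i,k$. Hermiticity then makes it symmetric in $i,j$ as well. Hence
$$
C_i\tau_i=0\quad\Longleftrightarrow\quad C_{ijk}\ \text{is real and totally symmetric}. \tag{4}
$$
Since $\tau_i\tau_i=2$, one is led to the representation
$$
A_i=\kappa\,MK_iM^\dagger,\qquad K_i=\tau_i+C_i,\qquad \kappa=\pm1,\qquad \det M>0 . \tag{5}
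$$

Write $M=Uh^{1/2}$ with $U\in SU(3)$ and $h=M^\dagger M$. A gauge-invariant matrix $M^\dagger M$ also underlies the Karabali-Nair variables in two space dimensions [12]. Decompose $h=\sigma+b_j\tau_j$ with $\sigma$ real and symmetric. The condition $\operatorname{tr}A_i=0$ becomes $\operatorname{tr}(\sigma C_i)+2b_i=0$, so that (5) is equivalent to
$$
A_i=U\widehat A_iU^\dagger,\qquad
\widehat A_i=\kappa\,h^{1/2}(\tau_i+C_i)\,h^{1/2},\qquad
h=\sigma-\tfrac12v_i\tau_i,\qquad v_i=C_{ijk}\sigma_{jk}. \tag{6}
$$
The physical variables are the 6 components of $\sigma$, the 10 components of $C$, and the sign $\kappa$. One has $\det h=\det\sigma-\frac14\sigma_{ij}v_iv_j$. For $\sigma>0$ the eigenvalues of $\sigma^{-1/2}h\sigma^{-1/2}$ have the form $1,1\pm s$. Hence $h>0$ is equivalent to $\sigma>0$ and $\det h>0$.

Define a linear operator $X$ on complex $3\times3$ matrices by
$$
X\eta=i\,C_k\,\eta^T\tau_k,\qquad (X\eta)_{ij}=\epsilon_{jkl}\,C_{kin}\,\eta_{ln}.
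$$
It is real, annihilates the unit matrix and has traceless values. Put
$$
\begin{aligned}
I_4&=\tfrac1{24}\operatorname{Tr}X^4, & Q&=1-6I_4+I_6-3I_4^2,\\
I_6&=\tfrac16\operatorname{Tr}X^6, & \Delta&=27-18I_4-I_6-I_4^2 .
\end{aligned} \tag{7}
$$

Call $A$ *regular* if the complex plane cubic $\det(x_iA_i)=0$ is nonsingular and the $9\times9$ determinant $I_9(A)=\det(A_i\otimes\tau_i)$ is nonzero. The main results are the following.

**(A)** *Almost every constant field is regular. A regular field has exactly three representations (6) with $h>0$, and in each of them $U$ is unique up to the centre $Z_3$. Exactly one of the three lies in*
$$
\mathcal D=\{(\sigma,C):\ \sigma>0,\ \ \det h>0,\ \ Q>0\}, \tag{8}
$$
*and it has $\kappa=\operatorname{sign}I_9(A)$.*

**(B)** *There is a numerical constant $\mathcal N>0$ such that, for every integrable gauge-invariant function $O$,*
$$
\int d^{24}\!A\ O(A)=\mathcal N\sum_{\kappa=\pm1}\int_{\mathcal D}d^6\sigma\,d^{10}C\ \mathcal J\ O(\widehat A),
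\qquad \mathcal J=(\det h)^6\,\Delta^2 . \tag{9}
$$

The proofs use two published facts on plane cubics.

*Hesse form* [13]. Every nonsingular real ternary cubic form is carried by some $T\in SL(3,\mathbb R)$ into the Hesse pencil, the span of $x_1^3+x_2^3+x_3^3$ and $x_1x_2x_3$. The Hessian of a member of the pencil is again a member. If the member is nonsingular, the two are linearly independent.

*Moore matrices* ([14], Theorem A and Section 2, with two rows interchanged). Let $A(x)$ be a $3\times3$ matrix of linear forms whose determinant is a nonsingular member of the pencil. Then $A=YLZ$ with constant $Y,Z\in GL(3,\mathbb C)$ and
$$
L_{(a,b,c)}(x)=\begin{pmatrix}ax_1&bx_3&cx_2\\ cx_3&ax_2&bx_1\\ bx_2&cx_1&ax_3\end{pmatrix},\qquad
\det L=(a^3+b^3+c^3)\,x_1x_2x_3-abc\sum_i x_i^3 . \tag{10}
$$
The possible points $(a:b:c)$ have $abc\ne0$. They form one orbit of nine points under cyclic permutations and $(a:b:c)\to(a:\omega b:\omega^2c)$, where $\omega=e^{2\pi i/3}$. This normal form of complex $3\times3\times3$ tensors has a long history [15].

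### 3.2 Invariants of the spin-1 and spin-3 fields

For $T\in SL(3,\mathbb R)$ one has $T_{ij}\,T\tau_jT^T=\tau_i$. Therefore (5) is covariant under
$$
A_i\to T_{ij}A_j,\qquad C_i\to T_{ij}\,TC_jT^T,\qquad M\to MT^{-1}. \tag{11}
$$
At the same time $X$ is conjugated by $\eta\to T\eta T^{-1}$. Its characteristic polynomial $p(t)$ on traceless matrices is thus invariant. Nonsingular cubics are dense, so it suffices to compute $p$ when $C$ is in Hesse form,
$$
C_{111}=C_{222}=C_{333}=a,\qquad C_{123}=w,\qquad\text{that is,}\quad x_iK_i=L_{(a,\,w-i,\,w+i)}(x). \tag{12}
$$
On the matrix units $e_{jk}$ one finds
$$
Xe_{11}=w(e_{22}-e_{33}),\qquad Xe_{12}=we_{12}-ae_{23},\qquad Xe_{13}=ae_{32}-we_{13},
$$
together with the cyclic permutations. These three circulant blocks give
$$
\begin{aligned}
p(t)&=(t^2+3w^2)\left[(t-w)^3+a^3\right]\left[(t+w)^3-a^3\right]\\
&=t^8-6I_4t^4-I_6t^2-3I_4^2 .
\end{aligned} \tag{13}
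$$
Here $I_4=w^4-a^3w$ and $I_6=a^6-20a^3w^3-8w^6$ are the classical Aronhold invariants, and they agree with (7) by Newton's identities. The second line of (13) holds for all $C$. Its value at $t=0$ is the square of Ottaviani's Pfaffian [16], up to normalisation.

In particular $Q=p(i)$ and $3\Delta=p(\pm\sqrt3)$. In Hesse form,
$$
Q=(1-3w^2)\left|(w-i)^3-a^3\right|^2,\qquad
\Delta=(1+w^2)\left[a^3-(w-\sqrt3)^3\right]\left[(w+\sqrt3)^3-a^3\right]. \tag{14}
$$

Contracting two $\epsilon$ tensors gives
$$
K_i\,\eta^T\tau_i=(\operatorname{tr}\eta)\,\mathbb 1-\eta-iX\eta . \tag{15}
$$
As a linear map of $\eta$, the right side has determinant $2p(i)$. The left side is the transposition, of determinant $-1$, followed by $-K_i\otimes\tau_i$. Its determinant is therefore $\det(K_i\otimes\tau_i)$. Hence, for any representation (5),
$$
I_9(A)=2\kappa\,(\det h)^3\,Q . \tag{16}
$$
The polynomial $I_9$ is Strassen's invariant [17].

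### 3.3 Existence, number of copies and fundamental domain

The choice $a=1$, $w=0$, $\sigma=1$ has $h>0$ and gives a regular field, by (10), (14) and (16). The irregular fields are therefore the zeros of a nonzero polynomial, the product of $I_9$ with the discriminant of the cubic. They have measure zero, and for the same reason so do the points of $\mathcal D$ that represent them.

Let $A$ be regular. By (11) and (16), I may assume that $\det(x_iA_i)$ lies in the Hesse pencil. Statement (A) then follows in four steps.

*(i) Exactly three of the nine Moore matrices can be normalised to be Hermitian.* For real $x$ one has $L_{(a,b,c)}^\dagger=L_{(\bar a,\bar c,\bar b)}$. Since $A$ is Hermitian, the involution $(a:b:c)\to(\bar a:\bar c:\bar b)$ permutes the nine points. Nine is odd, so there is a fixed point, and it has the form $(1:z:\bar z)$. The three points $(1:z_k:\bar z_k)$ with $z_k=\omega^kz$ are then all fixed. The other six are
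$$
(z:\omega^k\bar z:\omega^{2k}),\qquad(\bar z:\omega^k:\omega^{2k}z).
$$
Any of these is fixed only if $z^2=\bar z$, that is $z^3=1$. This is excluded, because (10) would then give the singular cubic $3x_1x_2x_3-\sum x_i^3$. Write $L_k=L_{(1,z_k,\bar z_k)}$.

*(ii) Each of the three equivalences is a congruence, unique up to a phase.* Suppose that $GL_k(x)=L_k(x)G'$ for all $x$. Then $G$ and $G'$ are similar, and $L_k(x)$ maps each eigenspace of $G'$ into the corresponding eigenspace of $G$, which has the same dimension. A proper eigenspace would make $L_k(x)$ block triangular in fixed bases, and its determinant reducible. A nonsingular cubic is irreducible, so $G=G'$ is a scalar.

Apply this to $A=YL_kZ=Z^\dagger L_kY^\dagger$, with $G=(Z^\dagger)^{-1}Y$ and $G'=G^\dagger$. It follows that $G$ is a real scalar, and hence $A=\pm M_kL_kM_k^\dagger$ (no sum). Applied to two such congruences, the same argument shows that the sign is unique and that $M_k$ is unique up to a phase.

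*(iii) Every solution of (5) arises in this way.* For any real symmetric tensor $C$, put $c(x)=C_{ijk}x_ix_jx_k$. Its normalised Hessian is $\operatorname{He}(c)=\det(x_iC_i)$. Expansion in the antisymmetric part of $x_iK_i$ gives
$$
f:=\det(x_iK_i)=\operatorname{He}(c)-c .
$$
The forms $c$, $f$ and $\operatorname{He}(f)$ are always linearly dependent. For nonsingular $c$ this follows by bringing $c$ to Hesse form, and for all other $c$ it follows by continuity.

For a solution of (5), $f$ is proportional to $\det(x_iA_i)$. Thus $f$ and $\operatorname{He}(f)$ are independent and span the Hesse pencil, which must then contain $c$. So $C$ has the form (12), and by (i)
$$
\frac{w-i}{a}=z_k
$$
for some $k$. If $z_k$ is real, this has no solution. Otherwise it determines
$$
a=-1/\operatorname{Im}z_k,\qquad w=-\cot(\arg z_k).
$$
By (ii), such a $C$ does occur in (5). It fixes $\kappa$, and fixes $M$ up to a phase, which $\det M>0$ reduces to an element of $Z_3$.

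*(iv) The inequality $Q>0$ selects one copy.* Modulo $\pi$, the three angles $\arg z_k$ are spaced by $\pi/3$. If one $z_k$ were real, the other two would give solutions with $3w^2=1$. Then (14) and (16) would give $I_9(A)=0$, contrary to regularity. There are therefore exactly three solutions.

Exactly one of the three angles lies in $(\pi/3,2\pi/3)$ modulo $\pi$, which is the condition $3w^2<1$. Since $Q\neq0$ by (16), Eq. (14) shows that this condition is $Q>0$. For that solution (16) gives $\kappa=\operatorname{sign}I_9(A)$. This proves (A).

### 3.4 Faddeev-Popov operator and Jacobian

Drop the conditions $\operatorname{tr}A_i=0$ for the moment, so that $h$ is any positive matrix. Both sides of (5) then have 27 parameters. The matrix $\xi=M^{-1}\delta M$ has real trace, and
$$
y_i:=\kappa\,M^{-1}\delta A_i\,(M^\dagger)^{-1}=\xi K_i+K_i\xi^\dagger+\delta C_i . \tag{17}
$$
By (4), the fixed map $y\mapsto y_i\tau_i$ has exactly the ten variations $\delta C$ as its kernel. It therefore maps onto the 17-dimensional space of matrices with real trace. Consequently (17) is block triangular, with the identity on $\delta C$, and its other diagonal block is the FP operator
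$$
\Gamma\xi:=(\xi K_i+K_i\xi^\dagger)\tau_i=2\xi+(\operatorname{tr}\bar\xi)\,\mathbb 1-(1+iX)\bar\xi . \tag{18}
$$
Here $K_i\tau_i=2$ and (15) were used, and the bar denotes entrywise conjugation.

One has $\Gamma\mathbb 1=4\cdot\mathbb 1$. On traceless matrices $\Gamma=2-\beta$, where $\beta\xi=(1+iX)\bar\xi$ is antilinear and satisfies $\beta^2=1+X^2$. Therefore
$$
(2+\beta)(2-\beta)=3-X^2 .
$$
The two factors are conjugate under multiplication by $i$, so their real determinants are equal. The real determinant of the right side is $[p(\sqrt3)p(-\sqrt3)]^2=(9\Delta^2)^2$. Hence
$$
|\det\Gamma|=36\,\Delta^2 .
$$
The Cayley-Hamilton relation $p(X)=0$ also gives the inverse. With $\eta_0$ the traceless part of $\eta$,
$$
\Gamma^{-1}\eta=\frac{\operatorname{tr}\eta}{12}\,\mathbb 1+
\frac{X^6+3X^4+(9-6I_4)X^2+27-18I_4-I_6}{3\Delta}\,\Big[2\eta_0+(1+iX)\bar\eta_0\Big]. \tag{19}
$$

This inverse exists at every regular field. Indeed, by (14), $\Delta=0$ requires $(a-w)^2=3$. The identity
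$$
a^3+(w-i)^3+(w+i)^3-3a(w^2+1)=(a+2w)\left[(a-w)^2-3\right]
$$
would then make $\det(x_iK_i)$ a multiple of the singular cubic $3x_1x_2x_3-\sum x_i^3$.

Two further factors enter the measure. Congruence by $M$ has Jacobian $(\det h)^3$ on each of the three Hermitian matrices. The Haar measure defined by $\xi$ is proportional to $dU\,d^9h/(\det h)^3$, since $d^9h/(\det h)^3$ is the congruence-invariant measure on positive matrices. Together,
$$
d^{27}\!A\ \propto\ (\det h)^{9-3}\,\Delta^2\ dU\,d^6\sigma\,d^3b\,d^{10}C .
$$
Finally, $\operatorname{tr}A_i=\kappa(v_i+2b_i)$. Inserting $\prod_i\delta(\operatorname{tr}A_i)$ removes the $b$ integration with a constant Jacobian. With (A), this proves (B).

### 3.5 Physical quantum Hamiltonian

By (A), the general solution of the Gauss laws (2) is, almost everywhere,
$$
\Phi(A)=\mathcal R(U)\,\Psi(\kappa,\sigma,C),
$$
where $\Psi$ takes values in the subspace of zero triality. By (B), $\Phi\mapsto\sqrt{\mathcal N}\,\Psi$ is unitary onto the space of such functions that are square integrable on $\{\pm1\}\times\mathcal D$ with weight $\mathcal J$. The operator domain of $H$, and hence its boundary conditions, is carried over by this map.

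Consider a variation $\delta A_i=UY_iU^\dagger$ with $Y_i$ traceless and Hermitian, and write $\delta U=iU\theta$. Then $y_i=\kappa h^{-1/2}Y_ih^{-1/2}$, and (17) is solved by
$$
\xi=\Gamma^{-1}(y_i\tau_i),\qquad
\delta C_i=y_i-\xi K_i-K_i\xi^\dagger,\qquad
\delta\sigma=\operatorname{Re}\,(h\xi+\xi^\dagger h). \tag{20}
$$
The variation of $M=Uh^{1/2}$ gives $h^{1/2}\xi=i\theta h^{1/2}+\delta(h^{1/2})$. Take the anti-Hermitian part in an eigenbasis of $h^{1/2}$, with eigenvalues $r_j>0$. This yields
$$
\theta_{jk}=-i\,\frac{r_j\,\xi_{jk}-r_k\,\bar\xi_{kj}}{r_j+r_k}\qquad\text{(no sum)}. \tag{21}
$$

Thus $\delta\Phi=\mathcal R(U)\,\mathcal E[Y]\Psi$, where
$$
\mathcal E[Y]=\delta\sigma\cdot\frac{\partial}{\partial\sigma}+\delta C\cdot\frac{\partial}{\partial C}+i\rho(\theta) \tag{22}
$$
is the physical electric field up to a factor $i$. Let $\mathcal E_{ak}$ denote (22) for $Y_i=\delta_{ik}\tau_a$. These 24 variations are orthonormal, so $\sum|\partial\Phi/\partial A_{ak}|^2=\sum|\mathcal E_{ak}\Psi|^2$. *The correctly ordered physical Hamiltonian is therefore*
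$$
H=\tfrac12\,\mathcal E_{ak}^{\,*}\,\mathcal E_{ak}+V(\widehat A), \tag{23}
$$
*where the adjoint refers to the weight $\mathcal J$, and all coefficients are given by (19)-(21).*

For pure gluons the square roots drop out. Take $\Psi$ real and write $\delta\Psi=\operatorname{tr}(P\,\delta\sigma)+\operatorname{tr}(P_i\,\delta C_i)$, with $P$ symmetric and $(P_i)_{jk}$ totally symmetric. By (20),
$$
\delta\Psi=\operatorname{tr}(P_iy_i)+2\operatorname{Re}\operatorname{tr}\left[\xi\,(Ph-K_iP_i)\right].
$$
The first expression in (18) shows that $\Gamma$ is symmetric with respect to $\operatorname{Re}\operatorname{tr}(\xi\eta)$. Hence $\delta\Psi=\operatorname{tr}(\Pi_iy_i)$, with
$$
\Pi_i=P_i+\tau_i\zeta+\zeta^\dagger\tau_i,\qquad \zeta=\Gamma^{-1}(Ph-K_jP_j).
$$
Using $\sum_a(\operatorname{tr}G\tau_a)^2=2\operatorname{tr}G^2-\frac23(\operatorname{tr}G)^2$, one obtains
$$
\begin{aligned}
\langle\Phi|H|\Phi\rangle=\mathcal N\sum_\kappa\int_{\mathcal D}d^6\sigma\,d^{10}C\ \mathcal J\,\Big\{&\sum_i\Big[\operatorname{tr}\big[(h^{-1}\Pi_i)^2\big]-\tfrac13\big(\operatorname{tr}h^{-1}\Pi_i\big)^2\Big]\\
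&-\frac{g^2}{16}\sum_{j<k}\operatorname{tr}\big([hK_j,hK_k]^2\big)\,\Psi^2\Big\}.
\end{aligned} \tag{24}
$$
The only denominator in the braces is $(\Delta\det h)^2$, and it divides $\mathcal J$. *The pure-gluon energy functional therefore has polynomial coefficients in $\sigma$ and $C$.*

### 3.6 Spin content

Taking $T=R\in SO(3)$ in (11) gives
$$
\sigma\to R\sigma R^T,\qquad C\to R^{\otimes3}C,\qquad U\to UR^T .
$$
Both $\mathcal D$ and $\mathcal J$ are invariant. Thus *$\sigma$ consists of colorless fields of spin 0 and 2, and $C$ of colorless fields of spin 1 and 3*. The color index of the reduced quark field $U^\dagger\psi$ rotates with $R$, so this field is a *Rarita-Schwinger vector-spinor*. This is the conversion of color into spin found in [7].

On the gluon variables, parity $A\to-A$ acts as $\kappa\to-\kappa$, and charge conjugation $A\to-\bar A$ acts as $C\to-C$. For $C=0$, Eq. (6) becomes
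$$
\widehat A_i=S_{ji}\tau_j,\qquad S=\kappa\sqrt{\det\sigma}\ \sigma^{-1/2},
$$
which is the polar decomposition of the two-color theory.

## 4. Strong coupling expansion in $\lambda=g^{-2/3}$

For varying fields, (6) is replaced by
$$
A_i=U\widehat A_i(\kappa,\sigma,C)\,U^\dagger+\frac{2i}{g}\,U\partial_iU^\dagger . \tag{25}
$$
*If $A(\mathbf x)$ is smooth and regular at every point of a simply connected region, then (25) has a solution in formal powers of $1/g$ whose leading term lies in $\mathcal D$. This solution is unique up to $Z_3$.*

At leading order this is (A). The solution is smooth because $\Delta\ne0$, and $U$ lifts from $SU(3)/Z_3$ to $SU(3)$ because the region is simply connected. At order $g^{-n}$ the new unknowns enter only through $\delta\widehat A_i+i[\theta,\widehat A_i]$. This must equal a traceless Hermitian triple, with $n$ spatial derivatives, that is determined by the lower orders. Equations (20)-(21) give the unique solution.

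The momenta follow in the same way. Denote the pointwise linear map $Y\mapsto\theta$ of (20)-(21) by $\Theta$. Varying (25) gives
$$
Y_i=\delta\widehat A_i+i[\theta,\widehat A_i]+\frac2g\,\partial_i\theta .
$$
The constant-field formulas therefore apply to $\widetilde Y=Y-\frac2g\nabla\theta$, which satisfies $(1+\frac2g\nabla\Theta)\widetilde Y=Y$.

Under scaling of $\sigma$, the field $\widehat A$ has degree $1$, while $\Theta$ and $\mathcal E$ have degree $-1$. After the substitution $\sigma\to g^{-1/3}\sigma$, the electric field, magnetic field and Jacobian are
$$
\begin{aligned}
\mathcal E_{\rm full}[Y]&=g^{1/3}\sum_{n\ge0}(-2\lambda)^n\int d^3x\ \mathcal E\big[(\nabla\Theta)^nY\big](\mathbf x),\\
\widehat B_i&=g^{1/3}\,\epsilon_{ijk}\Big(\tfrac1{4i}[\widehat A_j,\widehat A_k]+\lambda\,\partial_j\widehat A_k\Big),\\
\mathcal J_{\rm full}&\propto\operatorname{Det}(1+2\lambda\nabla\Theta)\prod_{\mathbf x}\mathcal J(\mathbf x).
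\end{aligned}
$$
Each power of $\lambda$ comes with one spatial derivative, and each coefficient is explicit and covariant under rotations. With the coarse-graining of [2,7], the leading term is (23) in every box.

## 5. Conclusions

Making the symmetric-gauge functional stationary over $SL(3,\mathbb C)$ gives a three-color polar decomposition with glueball fields of spin 0, 1, 2 and 3 and Rarita-Schwinger quarks. For constant fields in three spatial dimensions the reduction is complete. It has exactly three generic copies, the fundamental domain (8), the measure (9), the inverse FP operator (19) and the Hamiltonian (23). This supplies the unconstrained integral sought in [7], in a modified gauge, and keeps the rotational covariance that the flux-tube gauge gives up.

The excluded set of measure zero contains the constant Abelian fields, which in the two-color theory also lie on the boundary of the domain. For varying fields I have established the expansion only as a formal series on regions of regular fields. Its convergence and the calculation of spectra in the new variables are not addressed here.
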